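\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[textwidth=15.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathsf{C}_{\neq}\mathsf{P}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\sgn}{sgn}

\title{The Complexity of the Alon--Tarsi Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Alon--Tarsi number} $AT(G)$ is the upper bound on the list chromatic number of a graph $G$ given by the polynomial method. We determine its computational complexity. For every $k\geq3$, deciding whether $AT(G)\leq k$ is complete for the counting class $\CP$. It is therefore NP-hard, and it lies outside the polynomial hierarchy unless the hierarchy collapses. For $k=3$ this holds even for $4$-regular planar graphs that are $3$-choosable. We also settle the complexity for every $k$ on planar graphs and on triangle-free planar graphs.

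\vskip 12pt
\noindent{\bf 2020 MR subject classifications.} 05C15, 05C31, 68Q17
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Multigraphs may have parallel edges but have no loops. Following Vizing \cite{V} and Erd\H{o}s, Rubin and Taylor \cite{ERT}, we call a graph \emph{$k$-choosable} if it can be properly colored whenever each vertex has to take its color from its own list of $k$ colors. The least such $k$ is the \emph{list chromatic number} $\chi_l(G)$.

Alon and Tarsi \cite{AT} showed that choosability can be certified by a single non-zero coefficient of the graph polynomial. The best bound obtainable in this way is the \emph{Alon--Tarsi number} $AT(G)$ (see Section 2), and $\chi_l(G)\leq AT(G)$. Each coefficient is a sum of signs, so the difficulty in using the method is to decide whether these signs cancel.

This question is most transparent for a connected $4$-regular graph other than $K_5$. Its Alon--Tarsi number is $3$ or $4$, and one coefficient decides which. Fleischner and Stiebitz \cite{FS} proved that the value is $3$ when the graph decomposes into a Hamilton cycle and vertex-disjoint triangles. Tarsi \cite{T} proved the same when the number of $3$-colorings, up to permuting the colors, is odd. Li, Shao, Petrov and Gordeev \cite{LSPG} wrote the coefficient for a toroidal grid $C_m\Box C_n$ as a trace, and showed that it vanishes exactly when $m$ and $n$ are both odd. Antiprisms were treated by Li, Ye and Shao \cite{LYS}, and further circulants by Xu and Zhu \cite{XZ}, who state the general problem: which $4$-regular graphs have Alon--Tarsi number $3$?

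On the algorithmic side, Dvo\v{r}\'ak \cite{D} observed that evaluating a coefficient of the graph polynomial is \#P-hard. As he points out, this does not exclude a polynomial-time test for whether some relevant coefficient is non-zero. Indeed, his hard instances are bipartite, and for bipartite graphs such a test exists. We are not aware of an earlier hardness result for $AT(G)$ itself.

We show that the problem is complete for $\CP$, the class of problems that ask whether two \#P counts differ. More precisely, from a Boolean circuit $\Phi$ we construct in polynomial time a $4$-regular planar graph $G_\Phi$ with $\chi_l(G_\Phi)=3$ and
$$AT(G_\Phi)=\left\{\begin{array}{ll}
4,&\Phi\text{ accepts exactly half of its inputs},\\
3,&\text{otherwise}.
\end{array}\right.$$
Consequently, unless the polynomial hierarchy collapses, the $4$-regular graphs with Alon--Tarsi number $3$ have no characterization that can be checked at any level of the hierarchy. In contrast, choosability belongs to the second level $\Pi_2^p$ \cite{ERT,G}. In this sense it is harder to decide whether the Alon--Tarsi method succeeds than whether its conclusion is true. We deduce the same completeness for regular graphs of every even degree at least $4$ and arbitrarily large girth, for $AT\leq4$ on planar graphs, and for $AT\leq3$ on triangle-free planar graphs.

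Our proof interprets the coefficient as a partition function of the six-vertex model. Related weightings of saddle vertices go back to Las Vergnas \cite{LV}, and the complexity of \emph{evaluating} planar six-vertex models was classified by Cai, Fu and Shao \cite{CFS}. Building new weights by series and parallel composition is also standard; see for instance \cite{GJ}. To control vanishing, however, we need to produce prescribed weights exactly. The main new step is Theorem \ref{thm:universal}, which produces all rational weights up to a common factor. It rests on a transfer matrix computation in the spirit of \cite{LSPG}.

Section 2 collects the definitions and the known results that we use. The proofs are in Section 3, and Section 4 lists some remaining questions.

\section{Preliminaries}

Fix a reference orientation of a multigraph $G=(V,E)$. The \emph{graph polynomial} of $G$ is
$$f_G=\prod_{(u,v)\in E}(x_v-x_u).$$
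Changing the reference orientation affects only its sign. For an orientation $D$ that differs from the reference orientation on exactly $s$ edges, put $\sgn D=(-1)^s$. Expanding the product gives
\begin{equation}\label{eq:expand}
f_G=\sum_D\sgn D\prod_{v\in V}x_v^{d_D^-(v)},
\end{equation}
where $d_D^-(v)$ is the indegree of $v$ in $D$.

\begin{definition}
The Alon--Tarsi number $AT(G)$ is the least $k$ such that some monomial with all exponents less than $k$ has a non-zero coefficient in $f_G$.
\end{definition}

Suppose that all degrees of $G$ are even. An orientation is \emph{Eulerian} if every vertex has equal indegree and outdegree. The \emph{central coefficient} of $G$, defined up to sign, is
$$\kappa(G)=\Big[\prod_{v}x_v^{\deg(v)/2}\Big]f_G=\sum_{D\text{ Eulerian}}\sgn D.$$
If $G$ is $2d$-regular, then $f_G$ is homogeneous of degree $d|V|$. Hence
\begin{equation}\label{eq:central}
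AT(G)\geq d+1,\quad\text{with equality if and only if }\kappa(G)\neq0.
\end{equation}
Two orientations with the same indegrees differ on an edge-disjoint union of cycles. In a bipartite graph they therefore have the same sign, so $\kappa(G)\neq0$ for every bipartite $G$ with even degrees.

\begin{theorem}[\cite{HKS}]\label{thm:brooks}
If a connected graph $G$ is neither complete nor an odd cycle, then $AT(G)\leq\Delta(G)$.
\end{theorem}

\begin{theorem}[\cite{V1,V2}]\label{thm:voigt}
There is a planar graph that is not $4$-choosable, and there is a triangle-free planar graph that is not $3$-choosable.
\end{theorem}

We next recall the relevant complexity class. It consists of the complements of the languages in the exact counting class $\mathsf{C}_{=}\mathsf{P}$.

\begin{definition}[see \cite{FFK,W}]
A language $\mathcal L$ belongs to $\CP$ if there are a polynomial $p$ and a polynomial-time computable function $\varepsilon$ with values in $\{-1,0,1\}$ such that
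$$w\in\mathcal L\iff\sum_{y\in\{0,1\}^{p(|w|)}}\varepsilon(w,y)\neq0.$$
\end{definition}

Completeness always refers to polynomial-time many-one reductions. For a Boolean circuit $\Phi$ with $n$ inputs, made of NAND gates, put
$$\gap\Phi=\sum_{x\in\{0,1\}^n}(-1)^{\Phi(x)}.$$
Deciding whether $\gap\Phi\neq0$ is $\CP$-complete. To see this, replace each term $0$ in the definition by the pair $1,-1$, duplicate every other term, and compute the resulting signs by a circuit.

Clearly $\mathsf{NP}\subseteq\CP$. By Toda's theorem \cite{Toda}, the polynomial hierarchy is contained in $\mathsf P^{\#\mathsf P}$. A guessed value of a \#P function can be checked with one query to $\CP$, so the hierarchy is contained in $\mathsf{NP}^{\CP}$. Thus, if a $\CP$-complete problem belongs to the hierarchy, then the hierarchy collapses.

\section{Main results}

We begin with the upper bound on the complexity.

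\begin{proposition}\label{prop:member}
Deciding whether $AT(G)\leq k$, given $G$ and $k$, belongs to $\CP$.
\end{proposition}

\begin{proof}
Sum $\sgn D\cdot\sgn D'$ over all pairs of orientations with $d_D^-(v)=d_{D'}^-(v)<k$ for every $v$. By \eqref{eq:expand}, the result is the sum of the squares of the coefficients of the monomials with all exponents less than $k$. It is non-zero exactly when $AT(G)\leq k$.
\end{proof}

For a plane $4$-regular multigraph, the sign of an Eulerian orientation can be read off at the vertices. Call a vertex a \emph{saddle} of $D$ if its edges are directed in, out, in, out in cyclic order, and let $\sigma(D)$ be the number of saddles.

\begin{lemma}\label{lem:saddle}
If $G$ is a plane $4$-regular multigraph, then
$$\kappa(G)=\pm\sum_{D\text{ \rm Eulerian}}(-1)^{\sigma(D)}.$$
\end{lemma}

\begin{proof}
Color the faces properly black and white, and take the reference orientation in which every edge has a black face on its left. Every vertex is a saddle of this orientation. Let $S$ be the set of reference arcs that are reversed in an Eulerian orientation $D$. At each vertex $v$, the same number $i_v$ of arcs of $S$ enter and leave. If $i_v\in\{0,2\}$, then $v$ is a saddle of $D$. If $i_v=1$, then two consecutive edges at $v$ are reversed, and $v$ is not a saddle. Since $|S|=\sum_v i_v$, we get $\sgn D=(-1)^{|V|-\sigma(D)}$.
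\end{proof}

A \emph{gadget} is a connected plane multigraph drawn inside a square, together with four \emph{legs}. These are half-edges running without crossings from vertices to the four corners, one to each corner. Every vertex is required to have degree $4$, legs included.

The \emph{weight} of an orientation of the legs is the sum of $(-1)^{\sigma(D)}$ over its extensions $D$ in which every vertex has indegree $2$. The weight is zero unless exactly two legs point inward, and it is unchanged when all four legs are reversed. So all weights are described by the \emph{signature} $(a,b,c)$, where
\begin{itemize}
\item $a$ is the weight when the inward legs are the two left ones or the two right ones;
\item $b$ is the weight when they are the two upper ones or the two lower ones;
\item $c$ is the weight when they are diagonally opposite.
\end{itemize}
A single vertex has signature $(1,1,-1)$. We also use the coordinates
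$$[p,q,r]=[a,\ c+b,\ c-b],$$
which are always written in square brackets. A triple is \emph{realizable} if it becomes the signature of a gadget after multiplication by a non-zero rational number.

\begin{lemma}\label{lem:operations}
If $[p,q,r]$ and $[p',q',r']$ are realizable, then so are
\begin{enumerate}
\item[\rm(i)] $[pp',\ qq',\ rr']$;
\item[\rm(ii)] $[q-r,\ q+r+2p,\ q+r-2p]$;
\item[\rm(iii)] $[-q,\ 2p+r,\ -q]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The three expressions are homogeneous, so we may assume that the given triples are signatures. Let $X$ be a gadget with signature $(a,b,c)=[p,q,r]$.

(i) Regard $X$ as placed on two horizontal strands, and record on each side of $X$ whether each strand points forward (to the right) or backward. If the strands have the same direction on the left, they keep it on the right, with weight $a$. If they have opposite directions, they keep them with weight $c$ and exchange them with weight $b$. Joining two gadgets side by side therefore multiplies both the numbers $a$ and the matrices $\left(\begin{smallmatrix}c&b\\b&c\end{smallmatrix}\right)$. Such a matrix has eigenvalues $c+b$ and $c-b$ on the fixed vectors $(1,1)$ and $(1,-1)$. This proves (i).

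(ii) A quarter turn of $X$ has signature $(b,a,c)=[b,\ c+a,\ c-a]$, which is one half of the stated triple.

(iii) Take three horizontal strands, numbered $1,2,3$ from the top. Place $X$ on strands $1,2$. To its right place six single vertices, alternately on strands $2,3$ and on strands $1,2$, starting with $2,3$. Finally, join the right end of strand $1$ to its left end by an arc passing above everything else. The result is a gadget $Y$ whose legs are the ends of strands $2$ and $3$.

We first compute the weights before strand $1$ is closed. The number of backward strands is the same at all stages. By reversal symmetry, it suffices to treat the cases where this number is $0$ or $1$. If it is $0$, the weight is $a$. If it is $1$, index the states by the position of the backward strand, with rows for the left side and columns for the right side. The gadget $X$, a vertex on strands $1,2$, and a vertex on strands $2,3$ have the respective transfer matrices
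$$A=\begin{pmatrix}c&b&0\\b&c&0\\0&0&a\end{pmatrix},\qquad
P=\begin{pmatrix}-1&1&0\\1&-1&0\\0&0&1\end{pmatrix},\qquad
Q=\begin{pmatrix}1&0&0\\0&-1&1\\0&1&-1\end{pmatrix}.$$
Multiplication gives
\begin{equation}\label{eq:cube}
QP=\begin{pmatrix}-1&1&0\\-1&1&1\\1&-1&-1\end{pmatrix},\qquad
(QP)^3=\begin{pmatrix}1&-1&-1\\0&0&-1\\0&0&1\end{pmatrix},
\end{equation}
and hence
$$M=A(QP)^3=\begin{pmatrix}c&-c&-b-c\\b&-b&-b-c\\0&0&a\end{pmatrix}.$$
Closing strand $1$ amounts to summing over its two directions. In each of the following sums, strand $1$ points forward in the first term and backward in the second. States with two backward strands have been reversed. We obtain
$$a_Y=a+M_{11}=a+c,\qquad b_Y=M_{23}+M_{32}=-b-c,\qquad c_Y=M_{22}+M_{33}=a-b.$$
A quarter turn of $Y$ thus has signature
$$[b_Y,\ c_Y+a_Y,\ c_Y-a_Y]=[-b-c,\ 2a+c-b,\ -b-c]=[-q,\ 2p+r,\ -q],$$
as required.
\end{proof}

If we omit $X$ and close all three strands, the six vertices form the octahedron $O=K_{2,2,2}$. So Lemma \ref{lem:saddle} and \eqref{eq:cube} also give
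\begin{equation}\label{eq:oct}
\kappa(O)=\pm2\big(1+\mathrm{tr}\,(QP)^3\big)=\pm6.
\end{equation}

\begin{theorem}\label{thm:universal}
Every non-zero triple of rational numbers is realizable.
\end{theorem}

\begin{proof}
We use the operations of Lemma \ref{lem:operations}. Let $S$ be the set of non-zero rationals $s$ for which $[1,s,1]$ is realizable. By (i), $S$ is closed under multiplication.

A single vertex has signature $[1,0,-2]$. Applying (i), (ii) and (i) in turn, we realize
$$[1,0,4],\qquad[-2,3,1],\qquad[4,9,1].$$
Applying (iii) to the last two triples gives $1\in S$ and $-1\in S$. Applying it to $[1,s,1]$ shows that $-3/s\in S$ whenever $s\in S$. In particular $-3\in S$, and then $1/s=-3/(-3s)\in S$ for every $s\in S$. Thus $S$ is a multiplicative group containing $-1$ and $3$.

For $s\in S$, operation (ii) realizes $[s-1,\ s+3,\ s-1]$. Hence
\begin{equation}\label{eq:mobius}
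\frac{s+3}{s-1}\in S\qquad\text{for all }s\in S\setminus\{1,-3\}.
\end{equation}
Taking $s=9$ gives $3/2\in S$, so $1,2,3,4\in S$. If $n\geq1$ and $n,n+1\in S$, then \eqref{eq:mobius} with $s=n+1$ gives $n+4\in S$. By induction $S$ contains all positive integers, and so $S=\Q\setminus\{0\}$. Operation (ii) with $s=-3$ realizes $[1,0,1]$. We have shown that $[1,s,1]$ is realizable for every $s\in\Q$.

By (i), a non-zero middle entry of a realizable triple can now be replaced by any rational number. In particular $[-2,s,1]$ is realizable for every $s\in\Q$, and by (ii) so is
\begin{equation}\label{eq:family}
[s-1,\ s-3,\ s+5].
\end{equation}
The ratio $(s-1):(s+5)$ takes every value on the rational projective line except $1:1$. The middle entry vanishes only for $s=3$, where the ratio is $1:4$. These two exceptional ratios occur in the realizable triples $[1,1,1]$ and $[4,16,16]$; the latter is the square of \eqref{eq:family} with $s=-1$. So every ratio of the outer entries occurs with a non-zero middle entry. It follows that every rational $[p,q,r]$ with $(p,r)\neq(0,0)$ is realizable. Finally, applying (ii) to $[1,1,1]$ realizes $[0,1,0]$.
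\end{proof}

We now encode a circuit. Addition modulo $2$ is denoted by $\oplus$.

\begin{lemma}\label{lem:circuit}
Given a circuit $\Phi$, one can construct in polynomial time a connected plane $4$-regular multigraph $H_\Phi$ such that $\kappa(H_\Phi)=\lambda\gap\Phi$ for some $\lambda\neq0$.
\end{lemma}

\begin{proof}
We may assume that $\Phi$ has $m\geq1$ gates. Introduce a bit for each input and for the output of each gate. For a gate with input bits $x,x'$ and output bit $z$, introduce one more bit $y$, and put
$$\ell=x+x'+2z-y-2\in\{-3,-2,-1,0,1,2\}.$$
The gate is evaluated correctly if and only if $x+x'+2z\in\{2,3\}$. So exactly one value of $y$ gives $\ell=0$ if the gate is evaluated correctly, and no value does otherwise. The product
$$T(\ell)=\prod_{j\in\{-3,-2,-1,1,2\}}\big(1-4^{\ell-j}\big)$$
vanishes for all possible values $\ell\neq0$, while $T(0)\neq0$. If $z_{\rm out}$ is the output bit of $\Phi$, it follows that
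\begin{equation}\label{eq:gap}
T(0)^m\gap\Phi=\sum_{\text{all bits}}(-1)^{z_{\rm out}}\prod_{\text{gates}}T(\ell).
\end{equation}
For each of the $5m$ factors $1-4^{\ell-j}$, introduce a new bit $h$ and use the identities
$$1-4^{\ell-j}=\sum_{h\in\{0,1\}}(-1)^h4^{h(\ell-j)},\qquad 4^{hu}=2^h\,2^u\,2^{-(h\oplus u)}\quad(u\in\{0,1\}).$$
The summand in \eqref{eq:gap} becomes a product of $O(m)$ factors of the form $t^u$ or $t^{u\oplus v}$, where $u,v$ are distinct bits and $t\in\{-1,2,\frac12\}$. Introduce a last bit $o$, replace every other bit $u$ by $u\oplus o$, and sum over $o$ as well. This doubles the sum and leaves each $u\oplus v$ unchanged. Naming the bits $u_1,\ldots,u_N$, we obtain
\begin{equation}\label{eq:ising}
2\,T(0)^m\gap\Phi=\sum_{u\in\{0,1\}^N}\ \prod_{e=1}^{K}t_e^{\,u_{i_e}\oplus u_{j_e}},
\end{equation}
where $K=O(m)$, $i_e\neq j_e$ and $t_e\in\{-1,2,\frac12\}$.

Draw $N$ simple closed curves $\gamma_1,\ldots,\gamma_N$ in the plane so that every two cross $2K$ times and no three meet at a point. For example, take the closed diagram of the braid consisting of $K$ full twists on $N$ strands. Label the two directions of $\gamma_i$ by $u_i=0$ and $u_i=1$. For each $e$, mark a separate crossing of $\gamma_{i_e}$ and $\gamma_{j_e}$ with $t_e$. Mark all remaining crossings with $1$.

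By Theorem \ref{thm:universal}, we can fix four gadgets, independent of $\Phi$, whose signatures are non-zero multiples of $(1,t,0)$ for $t=1,-1,2,\frac12$. Replace each crossing marked $t$ by the corresponding gadget. Turn the gadget so that its weight is the first entry of its signature when both curves have direction $0$. Let $H_\Phi$ be the resulting multigraph.

Group the terms in Lemma \ref{lem:saddle} according to the orientation of the edges between gadgets. Each group contributes the product of the weights of the gadgets. Since the third entry of every signature is zero, this product vanishes unless each pair of opposite legs has one inward and one outward leg. Thus each curve must be oriented consistently, and the surviving groups correspond to the vectors $u\in\{0,1\}^N$. Reversing one curve at a crossing exchanges the first two entries of the signature as the weight of that gadget. Hence a crossing of $\gamma_i$ and $\gamma_j$ marked $t$ contributes a non-zero constant times $t^{u_i\oplus u_j}$. So $\kappa(H_\Phi)$ is a non-zero multiple of \eqref{eq:ising}.
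\end{proof}

It remains to make the multigraph simple and $3$-choosable. Let $xy$ be an edge of a multigraph $H$, and let $uv$ be an edge of a disjoint graph $B$. To \emph{insert} $B$ into $xy$ means to delete these two edges and to add the edges $xv$ and $uy$. This preserves all degrees.

\begin{lemma}\label{lem:insert}
Suppose that all degrees of $H$ and $B$ are even and that $|E(B)|$ is even. If $G$ is obtained by inserting $B$ into an edge of $H$, then $\kappa(G)=\pm\frac12\kappa(H)\kappa(B)$.
\end{lemma}

\begin{proof}
Use the reference arcs $(x,y)$, $(u,v)$, $(x,v)$ and $(u,y)$. The two new edges form a cut. In an Eulerian orientation of $G$, they therefore both agree or both disagree with the reference orientation. So Eulerian orientations of $G$ correspond to pairs of Eulerian orientations of $H$ and $B$ in which $xy$ and $uv$ both agree or both disagree with it, and the signs multiply. Reversing all edges of $B$ preserves signs. Hence the Eulerian orientations of $B$ with either given direction of $uv$ contribute $\kappa(B)/2$.
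\end{proof}

\begin{lemma}\label{lem:oct}
Let $uv$ be an edge of the octahedron $O$. Then $O-uv$ can be colored from any lists $L$ of size $2$ at $u$ and $v$ and of size $3$ at the other vertices.
\end{lemma}

\begin{proof}
Let $\{u,u'\}$, $\{v,v'\}$ and $\{w,w'\}$ be the three parts of $O$.

Suppose that $\alpha\in L(u)\cap L(u')$, and color $u,u'$ with $\alpha$. The remaining graph is the $4$-cycle $vwv'w'$. It is $2$-choosable, so we may assume that $L(v)=\{\alpha,\beta\}$. Color $v$ with $\beta$. The path $wv'w'$ can then be colored unless
$$L(w)=\{\alpha,\beta,\gamma\},\qquad L(w')=\{\alpha,\beta,\delta\},\qquad L(v')=\{\alpha,\gamma,\delta\}$$
for distinct colors $\alpha,\beta,\gamma,\delta$. In that case start again. Color $u,v$ with $\alpha$ and $w,w'$ with $\beta$, give $u'$ a color outside $\{\alpha,\beta\}$, and give $v'$ a color from $\{\gamma,\delta\}$ different from that of $u'$.

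By symmetry we may now assume that $L(u)\cap L(u')=L(v)\cap L(v')=\emptyset$. If $w$ and $w'$ have a common color, use it on both. Each vertex of the remaining path $vu'v'u$ has at least as many available colors as neighbors on the path, and one of $u,u'$ has more. So the path can be colored greedily toward that vertex.

Otherwise the two lists in each part are disjoint. The lists of a vertex set containing a whole part cover at least five colors, and those of all six vertices cover at least six. Any other vertex set has at most two vertices, or has three and contains $w$ or $w'$. By Hall's theorem, the vertices can be given distinct colors.
\end{proof}

\begin{theorem}\label{thm:main}
Given a circuit $\Phi$, one can construct in polynomial time a connected $4$-regular planar graph $G_\Phi$ with $\chi_l(G_\Phi)=3$ such that $AT(G_\Phi)=3$ if $\gap\Phi\neq0$, and $AT(G_\Phi)=4$ if $\gap\Phi=0$.
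\end{theorem}

\begin{proof}
Insert a separate octahedron into every edge of $H_\Phi$. The resulting graph $G_\Phi$ is simple, connected, planar and $4$-regular. By Lemmas \ref{lem:circuit} and \ref{lem:insert} and by \eqref{eq:oct}, $\kappa(G_\Phi)$ is a non-zero multiple of $\gap\Phi$. The value of $AT(G_\Phi)$ now follows from \eqref{eq:central} and Theorem \ref{thm:brooks}.

The vertices of $H_\Phi$ are independent in $G_\Phi$. Given lists of size $3$, color these vertices arbitrarily. In each copy of $O-uv$, this removes at most one color from each of $u$ and $v$ and none from the other vertices. Lemma \ref{lem:oct} completes the coloring. As $G_\Phi$ contains a triangle, $\chi_l(G_\Phi)=3$.
\end{proof}

\begin{corollary}\label{cor:main}
Deciding whether a $4$-regular planar graph has Alon--Tarsi number $3$ is $\CP$-complete. Unless the polynomial hierarchy collapses, no property in the hierarchy coincides with $AT(G)=3$ on all $3$-choosable $4$-regular planar graphs.
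\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:member}, Theorem \ref{thm:main} and the remarks at the end of Section 2.
\end{proof}

The second assertion applies in particular to every property expressible in second-order logic \cite{S}. We turn to higher degrees.

\begin{theorem}\label{thm:regular}
For all fixed $d\geq2$ and $g\geq3$, deciding whether a $2d$-regular graph of girth at least $g$ has Alon--Tarsi number $d+1$ is $\CP$-complete.
\end{theorem}

\begin{proof}
Membership follows from Proposition \ref{prop:member} and \eqref{eq:central}. For $d\geq3$, let $J$ be the multigraph on vertices $0,1,2,3$ in which the edges $01,12,13,23$ have multiplicities $2d-4,\ 2,\ 2,\ 2d-2$. Vertex $0$ has degree $2d-4$, and the others have degree $2d$. For complex numbers of modulus $1$ we have $(x-y)^2/(xy)=-|x-y|^2$. Since all multiplicities are even, $\kappa(J)$ is, up to sign, the average of $|f_J|$ over the unit torus. Thus $\kappa(J)\neq0$.

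Identify each vertex of $G_\Phi$ with vertex $0$ of its own copy of $J$; omit this step if $d=2$. An orientation of the resulting $2d$-regular multigraph is Eulerian exactly when its restrictions to $G_\Phi$ and to all copies of $J$ are Eulerian. So the central coefficients multiply.

Fix a $2d$-regular bipartite graph $B$ of girth at least $g$, for instance the bipartite double cover of a graph given by \cite{ES}. Insert a copy of $B$ into every edge. Each cycle of the new graph lies in a copy of $B-uv$ or passes through one from $u$ to $v$, so its length is at least $g$. Since $\kappa(B)\neq0$ and $|E(B)|$ is even, Lemma \ref{lem:insert} shows that the central coefficient is still a non-zero multiple of $\gap\Phi$.
\end{proof}

For the remaining planar cases we need a way to lower the exponent allowed at a vertex. Fix $k$, and for a graph $F$ put
$$R_F=\Q[x_v:v\in V(F)]\big/\big(x_v^k:v\in V(F)\big).$$
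Then $AT(F)\leq k$ if and only if $f_F\neq0$ in $R_F$. In that case, define the \emph{capacity} of a vertex $r$ in $F$ to be the least $j$ with $x_r^jf_F=0$ in $R_F$. It lies between $1$ and $k$, and it equals $k$ when $F$ is a single vertex.

\begin{lemma}\label{lem:glue}
Let $G'$ be obtained from $G$ by identifying each vertex $v$ with a vertex of capacity $j_v$ in a separate graph $F_v$. Let $h$ be a polynomial in the variables of $G$. Then $h\prod_vf_{F_v}\neq0$ in $R_{G'}$ if and only if $h$ contains a monomial in which each $x_v$ has exponent less than $j_v$.
\end{lemma}

\begin{proof}
The kernel of the map $\Q[x_v]\to R_{F_v}$ given by multiplication by $f_{F_v}$ is an ideal containing $x_v^k$. It therefore equals $(x_v^{j_v})$, and we obtain an injective linear map $\Q[x_v]/(x_v^{j_v})\to R_{F_v}$. The tensor product of these maps over all $v$ is injective, which is the assertion.
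\end{proof}

\begin{lemma}\label{lem:capacity}
For $k=4$, some planar graph has a vertex of capacity $3$. For $k=3$, some triangle-free planar graph has a vertex of capacity $2$.
\end{lemma}

\begin{proof}
In each case it suffices to find a graph in the stated class with a vertex $r$ of capacity $1$. Indeed, adding a pendant edge $rr'$ then multiplies the graph polynomial by $\pm x_{r'}$ in the quotient ring, so $r'$ has capacity $k-1$.

By Theorem \ref{thm:voigt}, the class contains a graph with Alon--Tarsi number greater than $k$. Choose one with the fewest edges, and let $F$ be obtained from it by deleting an edge $uv$. Then $F$ can be drawn with $u$ and $v$ on the outer face, and
\begin{equation}\label{eq:equal}
f_F\neq0,\qquad x_uf_F=x_vf_F\qquad\text{in }R_F.
\end{equation}
Let $j$ be the capacity of $u$ in $F$. If $j=1$, we are done.

Suppose that $1<j<k$. Let $G$ be $C_4$ if $j=2$, and the octahedron if $j=3$; the latter case occurs only for $k=4$. Attach a copy of $F$ by its vertex $u$ to every vertex of $G$. The graph $G$ is $2(j-1)$-regular and $\kappa(G)\neq0$. For $r\in V(G)$, apply Lemma \ref{lem:glue} to $h=f_G$ and to $h=x_rf_G$. It shows that $r$ has capacity $1$ in the resulting graph.

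Finally, suppose that $j=k$. By \eqref{eq:equal}, the non-zero element $x_u^{k-1}f_F$ is annihilated by $x_v$. Hence
\begin{equation}\label{eq:pass}
x_u^{k-1}f_F=x_u^{k-1}x_v^{k-1}\,\eta\qquad\text{in }R_F,
\end{equation}
where $\eta\neq0$ involves neither $x_u$ nor $x_v$. Form a chain $C$ of $2k-3$ copies of $F$, identifying the vertex $v$ of each copy with the vertex $u$ of the next. Let $r_1,\ldots,r_{2k-2}$ be the successive images of $u$ and $v$, and put $x=x_{r_1}$. By \eqref{eq:equal}, $x_{r_i}f_C=xf_C$ in $R_C$ for every $i$. Applying \eqref{eq:pass} to one copy after another gives
$$x^{k-1}f_C=\prod_{i=1}^{2k-2}x_{r_i}^{k-1}\prod_{i=1}^{2k-3}\eta_i\neq0,$$
since the copies $\eta_i$ of $\eta$ involve disjoint sets of the other variables.

Take a second such chain $C'$, with vertices $r_i'$ and $y=x_{r_1'}$, and add the matching $r_ir_i'$ for $1\leq i\leq2k-2$. Drawing the chains in parallel shows that the new graph is planar. It is triangle-free if $F$ is. In its quotient ring, its graph polynomial equals
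$$\pm(x-y)^{2k-2}f_Cf_{C'}=\pm\binom{2k-2}{k-1}\big(x^{k-1}f_C\big)\big(y^{k-1}f_{C'}\big).$$
This element is non-zero and is annihilated by $x$. So $r_1$ has capacity $1$.
\end{proof}

\begin{theorem}\label{thm:planar}
The following problems are $\CP$-complete:
\begin{enumerate}
\item[\rm(i)] deciding whether a planar graph has Alon--Tarsi number at most $4$;
\item[\rm(ii)] deciding whether a triangle-free planar graph has Alon--Tarsi number at most $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Membership follows from Proposition \ref{prop:member}. Fix the two graphs given by Lemma \ref{lem:capacity}.

(i) To every vertex of $G_\Phi$, attach a copy of the first graph by its vertex of capacity $3$. The result $G'$ is planar. By Lemma \ref{lem:glue}, $AT(G')\leq4$ if and only if $AT(G_\Phi)\leq3$.

(ii) Let $G$ be obtained from $G_\Phi$ by replacing every edge with a path of length $3$. In an Eulerian orientation each of these paths is oriented consistently, and reversing it changes the sign. So $\kappa(G)=\pm\kappa(G_\Phi)$. To every vertex of degree $2$, attach a copy of the second graph by its vertex of capacity $2$. The result $G'$ is planar and triangle-free. By Lemma \ref{lem:glue}, $AT(G')\leq3$ if and only if $f_G$ contains a monomial in which each $x_v$ has exponent at most $\deg_G(v)/2$. By homogeneity this means that $\kappa(G)\neq0$, that is, $\gap\Phi\neq0$.
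\end{proof}

\section{Conclusions}

A graph has $AT(G)\leq2$ exactly when it is bipartite and each component has at most one cycle. Zhu \cite{Z} proved that every planar graph has $AT(G)\leq5$. Triangle-free planar graphs are $3$-degenerate and so have $AT(G)\leq4$. Together with the results above, these facts determine the complexity of deciding $AT(G)\leq k$ for every fixed $k$:
$$\begin{array}{l|cccc}
&k\leq2&k=3&k=4&k\geq5\\ \hline
\text{all graphs}&\mathsf P&\CP\text{-complete}&\CP\text{-complete}&\CP\text{-complete}\\
\text{planar}&\mathsf P&\CP\text{-complete}&\CP\text{-complete}&\text{always true}\\
\text{triangle-free planar}&\mathsf P&\CP\text{-complete}&\text{always true}&\text{always true}
\end{array}$$

These are worst-case results. They do not decide the conjecture of Cai, Wang and Zhu \cite{CWZ} that all toroidal grids are $3$-choosable, nor Dvo\v{r}\'ak's question \cite{B} whether a random $4$-regular graph has Alon--Tarsi number $3$ with probability tending to $1$. We also ask for the complexity of deciding $AT(G)=3$ for quadrangulations of the torus, the natural class containing the grids of \cite{LSPG}.

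\begin{thebibliography}{99}
\small

\bibitem{AT} N. Alon and M. Tarsi, Colorings and orientations of graphs, \emph{Combinatorica} 12 (1992), 125--134.

\bibitem{B} J. Bar\'at et al., Open problems of the 33rd Workshop on Cycles and Colourings, arXiv:2511.02892, Problem 2.1.

\bibitem{CFS} J.-Y. Cai, Z. Fu and S. Shao, New planar P-time computable six-vertex models and a complete complexity classification, in \emph{Proc. ACM--SIAM Symposium on Discrete Algorithms}, 2021.

\bibitem{CWZ} L. Cai, W. Wang and X. Zhu, Choosability of toroidal graphs without short cycles, \emph{J. Graph Theory} 65 (2010), 1--15.

\bibitem{D} Z. Dvo\v{r}\'ak, An efficient implementation and a strengthening of Alon--Tarsi list coloring method, arXiv:2301.06571.

\bibitem{ERT} P. Erd\H{o}s, A. L. Rubin and H. Taylor, Choosability in graphs, \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{ES} P. Erd\H{o}s and H. Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

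\bibitem{FFK} S. Fenner, L. Fortnow and S. Kurtz, Gap-definable counting classes, \emph{J. Comput. System Sci.} 48 (1994), 116--148.

\bibitem{FS} H. Fleischner and M. Stiebitz, A solution to a colouring problem of P. Erd\H{o}s, \emph{Discrete Math.} 101 (1992), 39--48.

\bibitem{GJ} L. A. Goldberg and M. Jerrum, The complexity of computing the sign of the Tutte polynomial, \emph{SIAM J. Comput.} 43 (2014), 1921--1952.

\bibitem{G} S. Gutner, The complexity of planar graph choosability, \emph{Discrete Math.} 159 (1996), 119--130.

\bibitem{HKS} J. Hladk\'y, D. Kr\'al' and U. Schauz, Brooks' theorem via the Alon--Tarsi theorem, \emph{Discrete Math.} 310 (2010), 3426--3428.

\bibitem{LV} M. Las Vergnas, On the evaluation at $(3,3)$ of the Tutte polynomial of a graph, \emph{J. Combin. Theory Ser. B} 45 (1988), 367--372.

\bibitem{LSPG} Z. Li, Z. Shao, F. Petrov and A. Gordeev, The Alon--Tarsi number of a toroidal grid, \emph{European J. Combin.} 111 (2023), 103697.

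\bibitem{LYS} Z. Li, Q. Ye and Z. Shao, The Alon--Tarsi number of two kinds of planar graphs, \emph{Electron. J. Graph Theory Appl.} 11 (2023), 155--164.

\bibitem{S} L. J. Stockmeyer, The polynomial-time hierarchy, \emph{Theoret. Comput. Sci.} 3 (1976), 1--22.

\bibitem{T} M. Tarsi, The graph polynomial and the number of proper vertex colorings, \emph{Ann. Inst. Fourier} 49 (1999), 1089--1093.

\bibitem{Toda} S. Toda, PP is as hard as the polynomial-time hierarchy, \emph{SIAM J. Comput.} 20 (1991), 865--877.

\bibitem{V} V. G. Vizing, Coloring the vertices of a graph in prescribed colors (in Russian), \emph{Diskret. Analiz} 29 (1976), 3--10.

\bibitem{V1} M. Voigt, List colourings of planar graphs, \emph{Discrete Math.} 120 (1993), 215--219.

\bibitem{V2} M. Voigt, A not 3-choosable planar graph without 3-cycles, \emph{Discrete Math.} 146 (1995), 325--328.

\bibitem{W} K. W. Wagner, The complexity of combinatorial problems with succinct input representation, \emph{Acta Inform.} 23 (1986), 325--356.

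\bibitem{XZ} X. Xu and X. Zhu, The Alon--Tarsi number of 4-regular circulant graphs, arXiv:2610.41820.

\bibitem{Z} X. Zhu, The Alon--Tarsi number of planar graphs, \emph{J. Combin. Theory Ser. B} 134 (2019), 354--358.

\end{thebibliography}

\end{document}
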